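\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{A Short Proof of the Linear Programming Bound\\ for Multi-Rack Storage Networks}
\author{Claude}
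\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate of a multi-rack storage code with prescribed resilience and locality obeys a linear programming bound due to Tebbi, Chan and Sung. For racks of $N$ nodes their problem has exponentially many variables, and they reduce it to one with $O(N^3)$ variables through a long enumeration. In this paper, we give a short and self-contained proof of the bound and of its reduction. The code rate is obtained from a change of basis, and the enumeration is replaced by the expansion of one product. Moreover, we observe that the problem may be averaged over independent permutations of two racks. As a result, the same bound is computed by a problem with $O(N^2)$ variables whose coefficients come from ordinary Krawtchouk polynomials.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{torage} nodes in a data centre are grouped into racks, and moving a symbol between two racks costs considerably more than moving it inside one. A storage code should therefore handle common failures within a rack and call on other racks only for rare ones. Both kinds of repair need redundancy, so it is natural to ask how large the code rate can be once the repair requirements are fixed.

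Tebbi, Chan and Sung \cite{TCS} studied this question for a class of codes described by three parity check matrices. Their main result bounds the rate through a \emph{linear programming} (LP) problem with one variable for each pair $(\bw,\bs)$ of sets of nodes, taken from two racks \cite[Theorem~6]{TCS}. They then show that a problem with one variable for each triple $(|\bw\setminus\bs|,|\bw\cap\bs|,|\bs\setminus\bw|)$ has the same maximum \cite[Theorem~7]{TCS}. The argument passes through a count of syndromes, two dimension formulas, six properties of support enumerators and three statements on symmetry. It ends with a classification of quadruples of sets by sixteen intersection sizes, and it occupies four appendices in addition to the main text.

In this paper we prove both theorems using only linear algebra and the orthogonality of additive characters. Our starting point is that no constraint of the problem depends on how $\bw$ and $\bs$ overlap. Hence the two racks can be permuted separately, whereas \cite{TCS} applies the same permutation to both. One averaging step then leaves only the sizes $|\bw|$ and $|\bs|$. The reduced problem of \cite{TCS} lies between the original problem and this smaller one, and so all three have the same maximum.

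\subsection{Related Work}

The LP method is due to Delsarte \cite{Delsarte}. Its basic step is to show that an enumerator of the code is a feasible point. We use this step as \cite{TCS} does, and we include the classical character proof of the MacWilliams identity that it requires \cite[Ch.~5]{MS}. Averaging a problem over a group is also standard. It is applied to robust locally repairable codes in \cite{TCSrobust}, where there is a single block of nodes, and to LP hierarchies for linear codes in \cite{CJJ,LL}.

Two refinements of the weight enumerator are relevant here, and both are treated in \cite[Ch.~5]{MS}. The \emph{joint} enumerator \cite{MMS} records the overlap of two supports, and its transform is a substitution of four linear forms. Our formula for the coefficients of the reduced problem is a substitution of this kind. The \emph{split} enumerator records only the weight on each block of coordinates. Its identities are developed in \cite{Simonis} and used for linear programming in \cite{Jaffe}. In these terms, \cite{TCS} reduces its bound to the joint form, while we show that the split form loses nothing.

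Products of Krawtchouk polynomials are used in \cite{ABHMT} to bound locally recoverable codes with disjoint repair groups. Bounds which do not assume disjoint groups are obtained in \cite{GJR} from refined dual weights, in \cite{LWX} from moments, and in \cite{KX} from distances on three blocks. These works consider one level of locality and a different family of LP problems. We know of no proof of the multi-rack bound other than the one in \cite{TCS}.

Finally, our computation of the rate amounts to recognising the storage code as a matrix-product code \cite{BN}. For two racks, this is Plotkin's $(u\,|\,u+v)$ construction \cite{Plotkin}.

\subsection{Contributions and Organisation}

This paper contributes the following.
\begin{itemize}
\item A short proof of the multi-rack bound and its reduction: Theorems~\ref{thm:bound} and~\ref{thm:lp2} are \cite[Theorems~6 and~7]{TCS}, for all field sizes and code parameters. The second needs two misprints to be corrected, and we show that both corrections are necessary.
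\item A smaller equivalent problem: Theorem~\ref{thm:lp3} computes the same bound with $O(N^2)$ variables instead of $O(N^3)$. It is independent of Theorem~\ref{thm:lp2}, so a bound of polynomial size is obtained without counting overlaps at all.
\end{itemize}

Section~\ref{sec:model} recalls the codes and finds their rate. Section~\ref{sec:bounds} proves the bound and then simplifies it, and Section~\ref{sec:conclusion} concludes. Numbered statements of \cite{TCS} refer to its arXiv version.

\section{Multi-Rack Storage Code -- Model and Rate}\label{sec:model}

In this section, we recall the codes of \cite{TCS} and their repair parameters. We then express the rate through the size of a code on two racks.

The network has $M$ racks of $N$ nodes, and each node holds one symbol of $\Fq$. We write $\cN=\{1,\ldots,N\}$ and $p=q-1$.

\begin{definition}[Multi-rack storage code]
Let $\bH$ and $\bK$ be matrices over $\Fq$ with $N$ columns, and let $\bG$ be an $L\times M$ matrix of rank $L$. The code $(\bH,\bK,\bG)$ consists of the $M\times N$ arrays $\bD$, with one row for each rack, such that
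\begin{equation}\label{eq:code}
\bH\bD^{\top}=\zero,\qquad \bK\bD^{\top}\bG^{\top}=\zero.
\end{equation}
Its rate $R$ is its dimension divided by $MN$.
\end{definition}

\subsection{Intra-Rack and Inter-Rack Repair}

As in \cite{TCS}, the repair parameters belong to the pair $(\bH,\bK)$. They are defined on the two-rack code given by $\bG=[1,-1]$, namely
\[
\cC=\{(\bx,\by)\in\Fq^N\times\Fq^N:\ \bH\bx=\bH\by=\zero,\ \bK\bx=\bK\by\}.
\]
A node is \emph{repairable} from a set of nodes if, throughout $\cC$, its content is a fixed linear combination of theirs. Nonlinear repair would be no more general, since a linear form which vanishes on the kernel of a linear map factors through that map.

\begin{definition}[Repair parameters]\label{def:param}
Let $0\le\Gamma_1,\Gamma_2<N$. The code has parameters $(\delta_1,\Gamma_1,r_1,\delta_2,\Gamma_2,r_2,a)$ if the following hold for failures among the nodes of $\bx$.
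\begin{enumerate}
\item (Intra-rack resilience) If at most $\delta_1$ nodes fail, each is repairable from the surviving nodes of $\bx$.
\item (Intra-rack locality) If $\Gamma_1+1$ nodes fail, each is repairable from at most $r_1$ surviving nodes of $\bx$.
\item (Inter-rack resilience) If at most $\delta_2$ nodes fail, each is repairable from the surviving nodes of $\bx$ and the nodes of $\by$.
\item (Inter-rack locality) If $\Gamma_2+1$ nodes fail, each is repairable from at most $r_2$ surviving nodes of $\bx$ and at most $a$ nodes of $\by$.
\end{enumerate}
\end{definition}

Condition 2) has the form of condition 4) with no node of $\by$ allowed. We treat the two together by letting a triple $(\Gamma,r,b)$ range over
\[
\cL=\{(\Gamma_1,r_1,0),\ (\Gamma_2,r_2,a)\}.
\]

\subsection{Code Rate}

Let $U=\ker\bH$ and $V=\ker\bH\cap\ker\bK$. Put $O_1=|V|$, which is also the number of codewords of $\cC$ of the form $(\bx,\zero)$.

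\begin{lemma}[Code rate]\label{lem:rate}
The rate of the code $(\bH,\bK,\bG)$ is
\begin{equation}\label{eq:rate}
R=\frac{\log_q O_1}{N}+\frac{M-L}{MN}\bigl(\log_q|\cC|-2\log_q O_1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Append rows to $\bG$ to obtain an invertible matrix $\bB$. The first equation in \eqref{eq:code} holds exactly when all rows of $\bB\bD$ lie in $U$. The second holds exactly when the first $L$ rows of $\bB\bD$ lie in $\ker\bK$. Hence $\bD\mapsto\bB\bD$ is a bijection from the code to $V^L\times U^{M-L}$, and the code has size $|V|^M(|U|/|V|)^{M-L}$. The case $\bG=[1,-1]$ gives $|\cC|=|U||V|$. Substituting $|U|/|V|=|\cC|/O_1^2$ and taking logarithms gives \eqref{eq:rate}.
\end{proof}

\section{Bounds}\label{sec:bounds}

By Lemma~\ref{lem:rate}, a bound on $|\cC|$ for given $O_1$ is a bound on the rate. In this section, we first obtain such a bound from the LP problem of \cite{TCS}. We then reduce the size of that problem.

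\subsection{Linear Programming Bound}

We identify subsets $\bw,\bs\subseteq\cN$ with their indicator vectors. The \emph{support} $\lambda(\bx,\by)$ is the pair formed by the sets of nonzero positions of $\bx$ and of $\by$. Define $\kappa$ on $\{0,1\}^2$ by
\[
\kappa(0,0)=\kappa(1,0)=1,\qquad \kappa(0,1)=p,\qquad \kappa(1,1)=-1.
\]
The \emph{transform} of a real array $A=(A_{\bw,\bs})$ is the array
\begin{equation}\label{eq:transform}
C_{\bw,\bs}=\sum_{\bw',\bs'\subseteq\cN}A_{\bw',\bs'}\prod_{j\in\cN}\kappa(w'_j,w_j)\,\kappa(s'_j,s_j).
\end{equation}
For $\gamma\subseteq\cN$ and $i\in\cN\setminus\gamma$, let
\[
\Theta(i,\gamma,r,b)=\{(\bw,\bs):\ i\in\bw,\ \bw\cap\gamma=\emptyset,\ |\bw|\le r+1,\ |\bs|\le b\}.
\]
The following is the problem of \cite[Theorem~6]{TCS}, with its ten constraints regrouped.

\medskip
\noindent\underline{Linear Programming Problem (LP1)}

\noindent\textbf{Maximise} $C_{\emptyset,\emptyset}=\sum_{\bw,\bs}A_{\bw,\bs}$, where $C$ is the transform of $A$, \textbf{subject to}
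\begin{align}
&A_{\bw,\bs}\ge0,\quad C_{\bw,\bs}\ge0,\quad A_{\emptyset,\emptyset}=1,\tag{A1}\\
&A_{\bw,\bs}=A_{\bs,\bw},\tag{A2}\\
&A_{\bw,\bs}=0\quad\text{if }1\le|\bw|\le\delta_1,\text{ or if }1\le|\bw|\le\delta_2\text{ and }\bs=\emptyset,\tag{A3}\\
&\sum_{(\bw,\bs)\in\Theta(i,\gamma,r,b)}C_{\bw,\bs}\ge p\,C_{\emptyset,\emptyset}\quad\text{for }(\Gamma,r,b)\in\cL,\ |\gamma|=\Gamma,\ i\notin\gamma,\tag{A4}\\
&\sum_{\bw}A_{\bw,\emptyset}=O_1.\tag{A5}
\end{align}

Since $\kappa(0,0)+\kappa(0,1)=q$ and $\kappa(1,0)+\kappa(1,1)=0$, we have $\sum_{\bw,\bs}C_{\bw,\bs}=q^{2N}A_{\emptyset,\emptyset}$. Thus (LP1) has a finite maximum $O^*$ whenever it is feasible.

\begin{theorem}[Upper bound]\label{thm:bound}
Suppose that the code $(\bH,\bK,\bG)$ has parameters $(\delta_1,\Gamma_1,r_1,\delta_2,\Gamma_2,r_2,a)$, and let $O_1=|V|$. Then (LP1) is feasible, and
\[
R\le\frac{\log_q O_1}{N}+\frac{M-L}{MN}\bigl(\log_q O^*-2\log_q O_1\bigr).
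\]
\end{theorem}

\begin{proof}
Let $A_{\bw,\bs}$ count the codewords of $\cC$ with support $(\bw,\bs)$, and let $\chi$ be a nontrivial additive character of $\Fq$. The sum $\sum_{z\ne0}\chi(cz)$ is $p$ for $c=0$ and $-1$ otherwise. So, for a codeword $\bc$ with support $(\bw',\bs')$, the product in \eqref{eq:transform} is the sum of $\chi(\bc\cdot\bz)$ over all $\bz\in\Fq^{2N}$ with support $(\bw,\bs)$. By orthogonality,
\begin{equation}\label{eq:dual}
C_{\bw,\bs}=\sum_{\lambda(\bz)=(\bw,\bs)}\ \sum_{\bc\in\cC}\chi(\bc\cdot\bz)
=|\cC|\cdot\bigl|\{\bz\in\cC^\perp:\lambda(\bz)=(\bw,\bs)\}\bigr|.
\end{equation}
This gives (A1), while (A2) and (A5) are immediate from the definitions of $\cC$ and $O_1$. A codeword with a support listed in (A3) would be nonzero on $\bw$ but zero on every node available for repairing $\bw$, which contradicts resilience. When the nodes $\gamma\cup\{i\}$ fail, the equation which repairs $i$ is a dual codeword with support in $\Theta(i,\gamma,r,b)$. So are its $p$ nonzero multiples, and (A4) follows from \eqref{eq:dual}.

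Therefore $A$ is feasible and $|\cC|\le O^*$. As $M\ge L$, Lemma~\ref{lem:rate} completes the proof.
\end{proof}

\subsection{Bound Simplification via Independent Permutations}

The array $A$ has $4^N$ entries. The next proposition shows that only the sizes of its two indices matter.

\begin{proposition}[Averaging each rack separately]\label{prop:average}
Let $A$ be feasible for (LP1), and let $\bar A_{\bw,\bs}$ be the mean of $A_{\bw',\bs'}$ over all pairs with $|\bw'|=|\bw|$ and $|\bs'|=|\bs|$. Then $\bar A$ is feasible and has the same objective value.
\end{proposition}

\begin{proof}
For permutations $\pi,\rho$ of $\cN$, put $A^{\pi,\rho}_{\bw,\bs}=A_{\pi(\bw),\rho(\bs)}$. The product in \eqref{eq:transform} is unchanged when $\pi$ is applied to $\bw,\bw'$ and $\rho$ is applied to $\bs,\bs'$. Hence the transform of $A^{\pi,\rho}$ is $(C_{\pi(\bw),\rho(\bs)})$. The map $(\bw,\bs)\mapsto(\pi(\bw),\rho(\bs))$ preserves both sizes and takes $\Theta(i,\gamma,r,b)$ onto $\Theta(\pi(i),\pi(\gamma),r,b)$. So $A^{\pi,\rho}$ has the same objective value as $A$ and satisfies every constraint except possibly (A2). By convexity the same is true of the mean of these arrays, which is $\bar A$. Finally, (A2) for $A$ shows that $\bar A_{\bw,\bs}$ and $\bar A_{\bs,\bw}$ are means of the same numbers.
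\end{proof}

\begin{remark}
Permuting one rack alone may destroy both the form of the code $\cC$ and the constraint (A2). This does no harm, because only the average has to be feasible.
\end{remark}

We first recover the reduced problem of \cite{TCS}. Call
\[
(d,e,f)=(|\bw\setminus\bs|,\ |\bw\cap\bs|,\ |\bs\setminus\bw|)
\]
the \emph{type} of $(\bw,\bs)$. The types are the nonnegative integer triples with sum at most $N$. Let $\Delta_1(d,e,f,d',e',f')$ be the coefficient of $t_1^{d'}t_2^{e'}t_3^{f'}$ in
\begin{multline}\label{eq:product}
(-t_1-t_2+pt_3+p)^d\,(-pt_1+t_2-pt_3+p^2)^e\\
\times(pt_1-t_2-t_3+p)^f\,(t_1+t_2+t_3+1)^{N-d-e-f}.
\end{multline}
Throughout, $\binom nk=0$ unless $0\le k\le n$.

\begin{theorem}[Reduced problem]\label{thm:lp2}
The following problem is feasible exactly when (LP1) is, and it has the same maximum.

\medskip
\noindent\underline{Reduced Linear Programming Problem (LP2)}

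\noindent\textbf{Maximise} $Y_{0,0,0}=\sum_{d,e,f}\binom{N}{d,e,f}X_{d,e,f}$, where
\[
Y_{d,e,f}=\sum_{d',e',f'}\Delta_1(d,e,f,d',e',f')\,X_{d',e',f'},
\]
\textbf{subject to}
\begin{align}
&X_{d,e,f}\ge0,\quad Y_{d,e,f}\ge0,\quad X_{0,0,0}=1,\tag{X1}\\
&X_{d,e,f}=X_{f,e,d},\tag{X2}\\
&X_{d,e,f}=0\quad\text{if }1\le d+e\le\delta_1,\text{ or if }1\le d\le\delta_2\text{ and }e=f=0,\tag{X3}\\
&\sum_{\substack{d+e\le r+1\\ e+f\le b}}\tbinom{N-\Gamma-1}{d+e-1}\tbinom{d+e}{e}\tbinom{N-d-e}{f}\,Y_{d,e,f}\ge p\,Y_{0,0,0}\quad\text{for }(\Gamma,r,b)\in\cL,\tag{X4}\\
&\sum_d\tbinom Nd X_{d,0,0}=O_1.\tag{X5}
\end{align}
\end{theorem}

Theorem~\ref{thm:lp2} is proved in Appendix~\ref{app:proof}.

\begin{remark}
In \cite[Theorem~7]{TCS}, the factor $\binom Nd$ is missing from (X5), and the term $d=1$ is missing from the intra-rack case of (X4). Appendix~\ref{app:compare} shows that both must be restored, and that the two statements otherwise agree.
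\end{remark}

Proposition~\ref{prop:average} allows us to go further and discard the types. For $0\le u,u'\le N$, let $P(u,u')$ be the coefficient of $t^{u'}$ in $(p-t)^u(1+t)^{N-u}$. Equivalently, $P(u,u')=p^{u-u'}K_{u'}(u)$, where $K_{u'}$ is the $q$-ary Krawtchouk polynomial for length $N$.

\begin{theorem}[Two-index problem]\label{thm:lp3}
The following problem, with indices $0\le u,v\le N$, is feasible exactly when (LP1) is, and it has the same maximum.

\medskip
\noindent\underline{Two-Index Linear Programming Problem (LP3)}

\noindent\textbf{Maximise} $T_{0,0}$, where $T_{u,v}=\sum_{u',v'}P(u,u')P(v,v')Z_{u',v'}$, \textbf{subject to}
\begin{align}
&Z_{u,v}\ge0,\quad T_{u,v}\ge0,\quad Z_{0,0}=1,\tag{Z1}\\
&Z_{u,v}=Z_{v,u},\tag{Z2}\\
&Z_{u,v}=0\quad\text{if }1\le u\le\delta_1,\text{ or if }1\le u\le\delta_2\text{ and }v=0,\tag{Z3}\\
&\sum_{u\le r+1,\ v\le b}\tbinom{N-\Gamma-1}{u-1}\tbinom Nv\,T_{u,v}\ge p\,T_{0,0}\quad\text{for }(\Gamma,r,b)\in\cL,\tag{Z4}\\
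&\sum_u\tbinom Nu Z_{u,0}=O_1.\tag{Z5}
\end{align}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:average}, we may restrict (LP1) to arrays of the form $A_{\bw,\bs}=Z_{|\bw|,|\bs|}$. The distributive law gives
\[
\sum_{\bw'}t^{|\bw'|}\prod_{j\in\cN}\kappa(w'_j,w_j)=(p-t)^{|\bw|}(1+t)^{N-|\bw|},
\]
and likewise for $\bs$. Hence $C_{\bw,\bs}=T_{|\bw|,|\bs|}$. For $u\le r+1$ and $v\le b$, the set $\Theta(i,\gamma,r,b)$ contains $\binom{N-\Gamma-1}{u-1}\binom Nv$ pairs of sizes $(u,v)$. Thus (A1)--(A5) become (Z1)--(Z5).
\end{proof}

\begin{example}
Take $N=8$, $(\Gamma_1,r_1)=(2,3)$ and $(\Gamma_2,r_2,a)=(4,1,3)$, as in the last example of \cite{TCS}. The arrays $A$, $X$ and $Z$ have $65536$, $165$ and $81$ entries, and (Z2) leaves $45$ distinct unknowns in $Z$. The two locality constraints are
\begin{gather*}
T_{1,0}+5T_{2,0}+10T_{3,0}+10T_{4,0}\ge p\,T_{0,0},\\
\sum_{v=0}^{3}\binom 8v\bigl(T_{1,v}+3T_{2,v}\bigr)\ge p\,T_{0,0}.
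\end{gather*}
All the remaining coefficients are read from the single $9\times9$ table $P$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We gave a short proof of the LP bound of Tebbi, Chan and Sung on the rate of multi-rack storage codes, together with its reduction to polynomial size. A change of basis yields the rate, one character sum yields the bound, and one averaging step yields the reduction. Because the two racks can be averaged separately, the bound is already determined by a problem indexed by two Hamming weights. Any improvement which exploits the overlap between the supports in the two racks will therefore need constraints beyond those of (LP1).

\appendices

\section{Proof of Theorem \ref{thm:lp2}}\label{app:proof}

The type of a pair determines its sizes $|\bw|=d+e$ and $|\bs|=e+f$. By Proposition~\ref{prop:average}, we may therefore restrict (LP1) to arrays $A_{\bw,\bs}=X_{d,e,f}$ which depend only on the type. We check that this substitution gives (LP2).

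Put $m(1,0)=t_1$, $m(1,1)=t_2$, $m(0,1)=t_3$ and $m(0,0)=1$. Then $\prod_j m(w'_j,s'_j)=t_1^{d'}t_2^{e'}t_3^{f'}$ when $(\bw',\bs')$ has type $(d',e',f')$. By the distributive law,
\[
\sum_{\bw',\bs'}\ \prod_{j\in\cN}\kappa(w'_j,w_j)\,\kappa(s'_j,s_j)\,m(w'_j,s'_j)
=\prod_{j\in\cN}\ \sum_{\mu,\nu\in\{0,1\}}\kappa(\mu,w_j)\,\kappa(\nu,s_j)\,m(\mu,\nu).
\]
For $(w_j,s_j)=(1,0),(1,1),(0,1),(0,0)$, the inner sum on the right is the first, second, third and fourth bracket of \eqref{eq:product}, respectively. So the right side is \eqref{eq:product}, and comparing coefficients gives $C_{\bw,\bs}=Y_{d,e,f}$.

Now (A1)--(A3) and (A5) are (X1)--(X3) and (X5). A pair of type $(d,e,f)$ in $\Theta(i,\gamma,r,b)$ is specified by choosing $\bw\setminus\{i\}$, then $\bs\cap\bw$, and then $\bs\setminus\bw$. The numbers of choices are the three binomial coefficients in (X4), for every $i$ and $\gamma$. Hence (A4) is (X4). \hfill$\square$

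\section{Comparison with the Original Statement}\label{app:compare}

This appendix matches (LP2) with its printed form in \cite{TCS}. None of the preceding proofs depends on it.

\emph{The coefficients.} Expand \eqref{eq:product} by the multinomial theorem, taking the $j$th term of the $i$th bracket $\zeta_{ij}$ times. Each $4\times4$ table $\zeta$ contributes the product of the multinomial coefficients of its rows, multiplied by $p^{\sigma_1}(-1)^{\sigma_2}$, where
\begin{align*}
\sigma_1&=\zeta_{13}+\zeta_{14}+\zeta_{21}+\zeta_{23}+2\zeta_{24}+\zeta_{31}+\zeta_{34},\\
\sigma_2&=\zeta_{11}+\zeta_{12}+\zeta_{21}+2\zeta_{22}+\zeta_{23}+\zeta_{32}+\zeta_{33}.
\end{align*}
The sum of these contributions over the tables with the prescribed row and column sums is the definition of $\Delta_1$ in \cite{TCS}.

The coefficients $\Delta_2$ and $\Delta_3$ are defined there as numbers of pairs of a given type in the two locality constraints, so they are the coefficients of (X4). The closed form displayed there for $\Delta_3$ has a slip, since $N-\Gamma_2-e-1$ in its first term should be $N-\Gamma_2-e$. With this change its two terms add up to the product in (X4).

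\emph{The factor $\binom Nd$ in (X5).} Take $q=2$, $N=3$, $\bH=[1,1,1]$ and $\bK=\zero$. This code has parameters $(1,0,2,1,0,2,0)$ and $O_1=4$, so (LP1) is feasible. For $q=2$, \eqref{eq:transform} is the Walsh--Hadamard transform. Inverting it and using $C\ge0$ gives
\[
A_{\bw,\bs}\le 2^{-2N}\sum_{\bw',\bs'}C_{\bw',\bs'}=1.
\]
Thus (X1) forces $X_{d,0,0}\le1$ for every $d$, while (X3) gives $X_{1,0,0}=0$. The printed constraint (D10) of \cite{TCS}, namely $\sum_d X_{d,0,0}=4$, cannot hold.

\emph{The term $d=1$ in (X4).} This term accounts for nodes which are identically zero. Take $N=2$, $\Gamma_1=r_1=1$, and let $\bH$ be the identity matrix. Then $\cC=\{\zero\}$, and (LP1) is feasible with $O_1=1$. The printed constraint (D8) of \cite{TCS} starts at $d=2$ and reads $\binom01Y_{2,0,0}\ge p\,Y_{0,0,0}$. Its left side is zero and its right side is at least $p$, so it cannot hold.

\end{document}
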